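# Degrees of freedom of convex regularizers at singular minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaiter, Deledalle, Fadili, Peyré and Dossal gave a formula for the degrees of freedom of a convex partly smooth regularizer. They proved it unbiased under three hypotheses: o-minimality, finitely many active manifolds, and the almost sure existence of a minimizer with nonsingular Riemannian Hessian. The last hypothesis can fail for the nuclear norm, even in matrix completion.

We remove all three hypotheses for $C^\infty$ partly smooth regularizers. We also prove the formula for every definable convex regularizer, partly smooth or not. It holds for any design, almost everywhere, at every minimizer. At finite smoothness we find the exact threshold: if the Hessian has corank $m\ge2$, then $C^{m,1}$ regularity suffices and $C^{m,\alpha}$ regularity does not, for any $\alpha<1$. As an application we obtain an explicit unbiased formula for the nuclear norm with an arbitrary design.

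## 1. Setting and previous results

Let $X:\mathbb R^p\to\mathbb R^n$ be any linear map, and let $J$ be proper, lower semicontinuous and convex. For $y$ in an open set $\Theta\subset\mathbb R^q$, consider
$$\min_x\ \ell(Xx,y)+J(x).\tag{$P_y$}$$
Gradients and Hessians of $\ell$ refer to its first variable. We assume throughout that $(P_y)$ has a minimizer, that $\nabla\ell$ is $C^1$ on $\mathbb R^n\times\Theta$, and that $\nabla^2\ell\succ0$. The main example is the squared loss $\ell(\mu,y)=\frac12|\mu-y|^2$. The parameter $y$ may also include tuning parameters.

All minimizers $x$ have the same fit $\hat\mu(y)=Xx$, and $\hat\mu$ is locally Lipschitz (Section 3). Evaluating at $(\hat\mu(y),y)$, put
$$u=-\nabla\ell,\qquad W=\nabla^2\ell,\qquad B=-D_y\nabla\ell .$$

A **$C^k$ piece** of $J$ is an embedded $C^k$ submanifold $M\subset\operatorname{dom}J$ such that $J|_M$ is $C^k$. We define $C^{k,\alpha}$ pieces in the same way, with locally $\alpha$-Hölder $k$-th derivatives. A piece is *affine* if it is open in an affine subspace. It is *definable* if $M$ and $J|_M$ are definable in an o-minimal structure on the real field, for example if they are semialgebraic.

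Following Lewis [2], $J$ is *partly smooth* at $x$ relative to a $C^2$ piece $M$ if the affine hull of $\partial J(x)$ is a translate of $(T_xM)^\perp$ and $\partial J$ is continuous at $x$ along $M$.

Let $x$ be a minimizer lying in a $C^2$ piece $M$. Write $T=T_xM$ and $X_T=X|_T$. Since $X^*u\in\partial J(x)$, the point $x$ minimizes $J-\langle X^*u,\cdot\rangle$ on $M$. Let $H\succeq0$ be the Hessian of this restricted function at $x$, viewed as an operator on $T$. Define
$$A=X_T^*WX_T+H,\qquad \Delta_M(x,y)=X_TA^+X_T^*B.\tag{1}$$
Then $A$ is the Riemannian Hessian of the objective on $M$, and $\Delta_M$ is the matrix of [1, Theorem 2].

We call $\dim\ker A$ the **corank** of $x$. Since $\ker A=\ker X_T\cap\ker H$, for every vector $d$,
$$A\xi=X_T^*Bd\ \text{ is solvable, and every solution satisfies }\ X\xi=\Delta_Md.\tag{2}$$

### What was known

The most general result I know is that of Vaiter et al. [1, Theorems 2 and 3]. For partly smooth $J$, they prove $D\hat\mu=\Delta_M$ at minimizers of corank zero, when $y$ lies outside a transition set $\mathcal H$. They deduce that $\operatorname{tr}\Delta_M$ is an unbiased estimate of the degrees of freedom under three hypotheses:

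- **(H1)** The loss, $J$ and the active manifolds are definable.
- **(H2)** There are finitely many active manifolds.
- **(H3)** The set $\mathcal G$ of those $y\notin\mathcal H$ having no minimizer of corank zero is null.

They verify (H3) for polyhedral and general group Lasso penalties, and leave the nuclear norm unsettled.

Polyhedral problems are also treated in [3, 4]; the Lasso formula of [3] holds at every minimizer. Spectral estimators with closed forms, such as singular value thresholding, are treated in [5, 6]. Nobel, Candès and Boyd [7] note that no tractable closed form of Stein's risk estimate is known for matrix completion, and no closed form for robust PCA. A formula for a weighted nuclear norm is derived in [8] by differentiating the optimality condition, which presupposes a differentiable minimizer.

The sensitivity theorems in [9, 10] assume regularity conditions that force the minimizer to be unique. The definable calculus of [11] needs no uniqueness, but it concerns first derivatives of the optimal value. For the squared loss, $D\hat\mu$ corresponds to its second derivative.

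## 2. New results

Fix a $C^2$ piece $M$. Call a minimizer $x\in M$ of corank $m$ **admissible** if at least one of the following holds.

- **(a)** $m\le1$.
- **(b)** $m\ge2$ and $M$ is a $C^{m,1}$ piece.
- **(c)** $M$ is a $C^{2,1}$ piece, and either $M$ is affine, or $J$ is partly smooth at $x$ relative to $M$ with $X^*u\in\operatorname{ri}\partial J(x)$.
- **(d)** $M$ is a definable piece.

In particular, every minimizer in a $C^\infty$ piece is admissible.

**Theorem 1.**

(i) For every absolutely continuous curve $y(\cdot)$ in $\Theta$ and almost every $t$,
$$\frac{d}{dt}\hat\mu(y(t))=\Delta_M(x,y(t))\,\dot y(t)$$
simultaneously for all admissible minimizers $x\in M$ of $(P_{y(t)})$.

(ii) For almost every $y\in\Theta$, we have $D\hat\mu(y)=\Delta_M(x,y)$ simultaneously for all admissible minimizers $x\in M$.

Conditions (a) and (b) are sharp on the Hölder scale, even under partial smoothness.

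**Theorem 2.** Let $m\ge2$ and $0<\alpha<1$. There exist a linear map $X:\mathbb R^{m+2}\to\mathbb R$, a proper lower semicontinuous convex $J$ with compact domain, and a $C^{m,\alpha}$ piece $M$ along which $J$ is partly smooth, with the following property. For the squared loss and almost every $y\in(0,2)$, the minimizer $x$ is unique, lies in $M$, has corank $m$, and satisfies
$$\hat\mu'(y)=\tfrac12,\qquad \Delta_M(x,y)=\tfrac14 .$$

**Corollary 3.** Assume one of the following.

- **(A)** At each $x\in\operatorname{dom}\partial J$, the function $J$ is partly smooth relative to a piece $M_x$ that is $C^\infty$, or definable, or affine and $C^{2,1}$.
- **(B)** $J$ is definable. In this case partition $\operatorname{dom}J$ into finitely many definable $C^2$ pieces, which is always possible, and let $M_x$ be the piece containing $x$.

Then, for almost every $y$, we have $D\hat\mu(y)=\Delta_{M_x}(x,y)$ at every minimizer $x$.

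Suppose further, as in [1], that $\Theta=\mathbb R^n$, that $\nabla^2\ell$ is uniformly positive definite, and that $D_y\nabla\ell$ is bounded. Let $Y\sim N(\mu_0,\sigma^2I)$, and let $h:\mathbb R^n\to\mathbb R^n$ be $C^1$ and Lipschitz. For any choice of minimizer $x$, put
$$\widehat{df}=\operatorname{tr}\big[Dh(\hat\mu(Y))\,\Delta_{M_x}(x,Y)\big].$$
Then $\widehat{df}$ is unbiased for $\sigma^{-2}\sum_i\operatorname{cov}(Y_i,h_i(\hat\mu(Y)))$, and
$$|Y-h(\hat\mu(Y))|^2+2\sigma^2\widehat{df}-n\sigma^2$$
is unbiased for $\mathbb E|h(\hat\mu(Y))-\mu_0|^2$.

Thus (H3) can be deleted from [1, Theorem 3]. For $C^\infty$ partly smooth regularizers, (H1), (H2) and (H3) can all be deleted.

**Corollary 4 (nuclear norm, any design).** Take the squared loss and $J=\lambda\|\cdot\|_*$ on $\mathbb R^{p_1\times p_2}$, with $\lambda>0$. Let $x$ be any minimizer, with positive singular values $\sigma_1,\dots,\sigma_r$. In bases of singular vectors of $x$, write
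$$x=\begin{pmatrix}\Sigma&0\\0&0\end{pmatrix},\qquad X^*(y-Xx)=\lambda\begin{pmatrix}I&0\\0&G\end{pmatrix},\qquad T=\left\{\xi=\begin{pmatrix}a&b^\top\\c&0\end{pmatrix}\right\}.$$
Let $b_i,c_i$ be the columns of $b,c$, and define the symmetric operator $H$ on $T$ by
$$\langle H\xi,\xi\rangle=\lambda\sum_{i<j}\frac{(a_{ij}-a_{ji})^2}{\sigma_i+\sigma_j}+\lambda\sum_{i=1}^r\frac{|b_i|^2+|c_i|^2-2c_i^\top Gb_i}{\sigma_i}.\tag{3}$$
Then $\operatorname{tr}[X_T(X_T^*X_T+H)^+X_T^*]$ equals $\operatorname{div}\hat\mu(y)$ for almost every $y$. It is therefore unbiased for the degrees of freedom under Gaussian noise.

Section 8 gives a matrix completion problem in which (H3) fails, so this corollary is outside the scope of [1].

For definable data, the local sensitivity theorem [1, Theorem 1] also has a version without the corank hypothesis.

**Proposition 5.** Suppose $\ell$, $J$, $\Theta$ and the $C^2$ piece $M$ are definable in one structure. For $y$ outside a closed set of dimension less than $q$, every minimizer $x\in M$ extends to a local $C^1$ selection $\hat x(\cdot)$ of minimizers in $M$, and $A\,D\hat x(y)=X_T^*B$.

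**Method and credit.** We eliminate the nonsingular directions by the implicit function theorem and treat the remaining ones with a Sard-type lemma. That lemma combines Yomdin's polynomial approximation [12], quasiconvex decompositions [13] (used for a Sard theorem in [14]), and a density argument of the kind used by Bates [15]. The counterexample builds on Whitney's [16]. The formulation along curves follows Bolte and Pauwels [17]. Proposition 5 is a stratification argument in the spirit of [18].

## 3. Preliminaries

### The fit is locally Lipschitz

Let $\mu,\mu'$ be the images under $X$ of minimizers for $y,y'$. Monotonicity of $\partial J$ gives
$$\langle\nabla\ell(\mu,y)-\nabla\ell(\mu',y),\mu-\mu'\rangle\le|\nabla\ell(\mu',y')-\nabla\ell(\mu',y)|\,|\mu-\mu'|.$$
For $y=y'$ this forces $\mu=\mu'$.

For fixed $y'$ and nearby $y$, the left side is at least $c\min(1,|\mu-\mu'|)\,|\mu-\mu'|$ for some $c>0$. So $\hat\mu$ is continuous. Local bounds on $\nabla^2\ell$ and $D_y\nabla\ell$ then show that it is locally Lipschitz. Under the uniform bounds of Corollary 3 it is globally Lipschitz.

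### An auxiliary least-squares problem

For $v\in\mathbb R^n$, put
$$\Lambda(v,x)=\langle v,Xx\rangle-\tfrac12|Xx|^2-J(x),\qquad \phi(v)=\sup_x\Lambda(v,x).$$
The convex function $\mu\mapsto\inf\{J(x):Xx=\mu\}$ has an affine minorant, because $X^*u\in\partial J(x)$ for some $u$ and $x$. Hence $\phi$ is the conjugate of a proper 1-strongly convex function. So $\phi$ is finite and $P=\nabla\phi$ is 1-Lipschitz.

Call $(v,x)$ an **optimal pair** if $\Lambda(v,x)=\phi(v)$, or equivalently $X^*(v-Xx)\in\partial J(x)$. In that case $Xx=P(v)$.

For an optimal pair with $x\in M$, define $H$, the corank and admissibility using $u=v-Xx$. Let $A^0$ and $\Delta^0_M$ denote the operators (1) with $W=B=I$. By (2),
$$\langle\Delta^0_Md,d\rangle=\max_{\xi\in T}\big(2\langle d,X\xi\rangle-\langle A^0\xi,\xi\rangle\big).\tag{4}$$

**Lemma 6.** Let $(v,x)$ be an optimal pair with $x$ in a $C^2$ piece $M$. If the one-sided directional derivative $P'=P'(v;d)$ exists, then
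$$|P'-\Delta^0_Md|^2\le\langle P'-\Delta^0_Md,d\rangle .$$
In particular, $\operatorname{tr}\Delta^0_M\le\operatorname{div}P$ wherever $P$ is differentiable.

*Proof.* Write $\Delta=\Delta^0_M$ and $e=P'-\Delta d$. Evaluate $\Lambda(v+t(d-e),\cdot)$ along a $C^2$ curve in $M$ through $x$ whose velocity attains the maximum in (4) for $d-e$. This gives
$$\phi(v+t(d-e))\ge\phi(v)+t\langle P(v),d-e\rangle+\tfrac{t^2}2\langle\Delta(d-e),d-e\rangle+o(t^2).$$
Since $P$ is 1-Lipschitz, the left side is at most $\phi(v+td)-t\langle P(v+td),e\rangle+\frac{t^2}{2}|e|^2$. Expanding this as $t\downarrow0$ yields
$$\langle\Delta(d-e),d-e\rangle\le\langle P',d\rangle-2\langle P',e\rangle+|e|^2 .$$
Drop the term $\langle\Delta e,e\rangle\ge0$ and rearrange to obtain $|e|^2\le\langle e,d\rangle$. ∎

### A known property of partial smoothness

Let $\Gamma_M$ be the set of pairs $(x,g)$ such that $x\in M$ is a critical point of $(J-\langle g,\cdot\rangle)|_M$. Its fibre over $x$ is a translate of $(T_xM)^\perp$ containing $\partial J(x)$.

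**Lemma 7.** If $J$ is partly smooth at $x_0$ relative to $M$ and $g_0\in\operatorname{ri}\partial J(x_0)$, then $\operatorname{gph}\partial J=\Gamma_M$ near $(x_0,g_0)$.

*Proof.* By the identification theorem of Hare and Lewis [19, Theorem 5.3], every $(x,g)\in\operatorname{gph}\partial J$ near $(x_0,g_0)$ has $x\in M$. This gives one inclusion.

For the other, suppose $(x_k,g_k)\in\Gamma_M$ converges to $(x_0,g_0)$ with $g_k\notin\partial J(x_k)$. Separation within the fibre gives unit vectors $e_k\perp T_{x_k}M$ with $\langle e_k,g-g_k\rangle\le0$ for all $g\in\partial J(x_k)$. By continuity of $\partial J$ along $M$, a limit point $e\perp T_{x_0}M$ satisfies $\langle e,g-g_0\rangle\le0$ on $\partial J(x_0)$. This contradicts $g_0\in\operatorname{ri}\partial J(x_0)$. ∎

## 4. A Sard lemma along curves

Sets in this section need not be measurable, and we use Lebesgue outer measure. We need two facts.

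**Fact I.** Let $S\subset\mathbb R^m$ be bounded, with $m\ge1$. Suppose $\tau:S\to\mathbb R$ satisfies $|\tau(z')-\tau(z)|=o(|z'-z|^m)$ as $z'\to z$ in $S$, for each $z\in S$. Then $\tau(S)$ is null.

To see this, fix $\varepsilon>0$. Let $S_j$ consist of those $z$ for which the bound $\varepsilon|z'-z|^m$ holds whenever $|z'-z|\le1/j$. A fine grid shows that $\tau(S_j)$ has outer measure at most $C\varepsilon$, with $C$ independent of $j$ and $\varepsilon$. Since $S_j\uparrow S$, the same bound holds for $\tau(S)$.

**Fact II** (Kurdyka–Parusiński [13, §1]). For every semialgebraic family of subsets of a Euclidean space, there are constants $N$ and $K\ge1$ with the following property. Each member is a union of at most $N$ sets, in each of which any two points are joined by an arc of length at most $K$ times their distance.

We apply Fact II to the family $\{|\nabla\pi|\le2\}$, where $\pi$ ranges over polynomials of degree at most $m-1$ on $\mathbb R^{n+m}$. It follows that $\{|\nabla\pi|\le2\}$ is a union of at most $N$ sets on each of which $\pi$ is $2K$-Lipschitz. Here $N$ and $K$ depend only on $n$ and $m$.

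Let $O\subset\mathbb R^n\times\mathbb R^m$ be open and let $w=w(v,z)$ be a real $C^1$ function on $O$. Let $v(t)\in\mathbb R^n$ and $\gamma(t)\in\mathbb R$ be functions on an interval. Call $t$ **bad** if both are differentiable at $t$ and there is a witness $z(t)$ such that, at $\omega(t)=(v(t),z(t))\in O$,
$$w(\omega(t))=\gamma(t),\qquad w_z(\omega(t))=0,\qquad \dot\gamma(t)\ne\langle w_v(\omega(t)),\dot v(t)\rangle .$$

**Lemma 8.** Fix $K\ge1$, a set of bad times, and a witness for each. This set is a countable union of sets $E$ of the following kind.

There are a compact box $Q\subset O$ containing $\omega(E)$, a vector $a$, and constants $c,L>0$. With $\tilde w=w-\langle a,v\rangle$ and $\kappa=c/(8KL)$, we have $|\tilde w_v|\le\kappa$ on $Q$. For $t,t'\in E$,
$$|v(t)-v(t')|\le L|t-t'|,\qquad |\tilde w(\omega(t))-\tilde w(\omega(t'))|\ge c|t-t'|,\tag{5}$$
$$|t-t'|\le\tfrac2c\,\big|w(v(t),z(t'))-w(v(t),z(t))\big|.\tag{6}$$
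In particular, $t=\tau(z(t))$ on $E$, for a Lipschitz function $\tau$ on the bounded set $S=z(E)$.

*Proof.* Given a bad $t$, make the following choices in order.

1. Choose rational $c,L>0$ with $|\dot v(t)|<L$ and $|\dot\gamma(t)-\langle w_v(\omega(t)),\dot v(t)\rangle|>c$.
2. Choose a rational $a$ with $|w_v(\omega(t))-a|<\kappa$ and $|\dot\gamma(t)-\langle a,\dot v(t)\rangle|>c$.
3. Choose a rational box $Q\ni\omega(t)$ in $O$ on which $|w_v-a|\le\kappa$.
4. Choose a rational interval around $t$ on which the difference quotients from $t$ of $v$ and of $\gamma-\langle a,v\rangle$ have norms at most $L$ and at least $c$, respectively.

Grouping the times by these countably many choices gives (5). Inserting the point $(v(t),z(t'))\in Q$ gives
$$c|t-t'|\le\kappa L|t-t'|+|w(v(t),z(t'))-w(v(t),z(t))|,$$
and (6) follows. ∎

**Lemma 9.** The set of bad times is null if $m\le1$, or if $m\ge2$ and $w\in C^{m-1,1}$.

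*Proof.* It suffices to treat one set $E=\tau(S)$ from Lemma 8. If $m=0$, then (6) shows that $E$ has at most one point. If $m\ge1$, then (6) and $w_z(\omega(t))=0$ give
$$|\tau(z')-\tau(z)|=o(|z'-z|)\quad\text{at every }z\in S.\tag{7}$$
Fact I now settles $m=1$. Let $m\ge2$, and use the constant $K$ from Fact II in Lemma 8.

*Step 1: $\tau$ maps null subsets of $S$ to null sets.* Let $D\subset\mathbb R^m$ be a cube of small diameter $\delta$ that meets $S$. Since $\tau$ is Lipschitz, the points $\omega(t)$ with $t\in E$ and $z(t)\in D$ lie within $C\delta$ of one another. Let $\pi$ be the Taylor polynomial of $\tilde w$ of degree $m-1$ at one of them. At all these points,
$$|\tilde w-\pi|\le C\delta^m,\qquad |\nabla\tilde w-\nabla\pi|\le\varepsilon:=C\delta^{m-1}.$$
For small $\delta$ we have $\varepsilon\le\kappa$, so $|\pi_v|\le2\kappa$ and $|\pi_z|\le\varepsilon$ at these points.

In the rescaled variables $(2\kappa v,\varepsilon z)$, the gradient of $\pi$ therefore has norm at most 2 there. By Fact II the points fall into at most $N$ groups, within each of which
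$$|\pi(\omega(t))-\pi(\omega(t'))|\le2K\big(2\kappa L|t-t'|+\varepsilon\delta\big)\le\tfrac c2|t-t'|+C\delta^m .$$
Together with (5), this gives $|t-t'|\le C\delta^m$ within each group. So $\tau(S\cap D)$ has outer measure at most $C\delta^m$, with $C$ independent of $D$. Covering a null set by small cubes proves the claim.

*Step 2: density points.* Let $S_1$ be the set of points of $S$ at which $S$ has outer density one. Then $S\setminus S_1$ is null, so $\tau(S\setminus S_1)$ is null by Step 1. Moreover, $S_1$ has outer density one at each of its points.

We claim that all $z$-derivatives of $w$ of orders $1,\dots,m-1$ vanish at the points $\omega(\tau(z))$, $z\in S_1$. This holds for order one. Suppose a $z$-derivative $f$ of order at most $m-2$ vanishes at these points. Since $f$ is $C^1$, (5) and (7) give
$$0=\langle f_z(\omega(\tau(z))),z'-z\rangle+o(|z'-z|)\qquad(z'\to z\text{ in }S_1).$$
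Density forces $f_z(\omega(\tau(z)))=0$. The claim follows by induction.

Taylor's theorem and (6) now give $|\tau(z')-\tau(z)|\le C|z'-z|^m$ for all $z,z'\in S_1$.

Fix $z\in S_1$ and an integer $k$. By density, any sufficiently close $z'\in S_1$ is joined to $z$ by a chain of $k$ steps in $S_1$, each of length at most $3|z'-z|/k$. Hence
$$|\tau(z')-\tau(z)|\le C3^mk^{1-m}|z'-z|^m .$$
Since $k$ is arbitrary and $m\ge2$, Fact I shows that $\tau(S_1)$ is null. ∎

## 5. Proof of Theorem 1

Say that a set $Z$ of optimal pairs $(v,x)$ with $x\in M$ has the **chain property** if, for every absolutely continuous curve $v(\cdot)$ and almost every $t$,
$$(P\circ v)'(t)=\Delta^0_M(x,v(t))\,\dot v(t)\quad\text{whenever }(v(t),x)\in Z.$$
This property is preserved under countable unions. Steps 1–4 construct a Borel set with the chain property that contains all admissible pairs.

### Step 1. Local reduction

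Fix an optimal pair $(v_0,x_0)$ with $x_0\in M$ of corank $m$. Split $T_{x_0}M$ orthogonally into coordinates $(s,z)$, with $z\in\ker A^0\cong\mathbb R^m$. Let $\chi(s,z)$ be the point of $M$ near $x_0$ whose orthogonal projection onto $x_0+T_{x_0}M$ is $x_0+s+z$. Put
$$F(v,s,z)=\Lambda(v,\chi(s,z)).$$

At the base point, $F_s=0$ and $F_{ss}\prec0$. By the implicit function theorem, near that point $F_s=0$ is equivalent to $s=\hat s(v,z)$, where $(v,z)$ ranges over a product of balls $O$. Shrink the neighbourhood so that $F_{ss}$ stays invertible. Define
$$w(v,z)=X\chi(\hat s(v,z),z),\qquad \psi(v,z)=F(v,\hat s(v,z),z).$$
Then $\psi\le\phi$ and $\psi_v=w$. The map $w$ is $C^1$. It is $C^{k-1,1}$ if $M$ is a $C^{k,1}$ piece with $k\ge2$.

Let $Z_0$ be the Borel set of optimal pairs $(v,\chi(s,z))$ in this neighbourhood whose corank is exactly $m$. We claim that on $Z_0$,
$$\psi(v,z)=\phi(v),\qquad w(v,z)=P(v),\qquad w_z=0,\qquad w_v=\Delta^0_M.\tag{8}$$
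The first two identities hold because optimality gives $F_s=0$.

For the other two, put $\mathsf X=X\,D\chi$ and $\mathsf A=-\nabla^2_{(s,z)}F=D\chi^*A^0D\chi$. The rank of $\mathsf A$ equals the size of its invertible $ss$ block. So its $s$-rows span its row space.

Differentiate $F_s(v,\hat s(v,z),z)=0$ in a direction $(d,\zeta)$. This shows that $\xi=(D\hat s\,(d,\zeta),\zeta)$ satisfies the $s$-rows of the system $\mathsf A\xi=\mathsf X^*d$. The full system is solvable by (2), so $\xi$ satisfies all its rows. By (2) again,
$$Dw\,(d,\zeta)=\mathsf X\xi=\Delta^0_Md.$$
This proves (8).

### Step 2. Cases (a) and (b)

Suppose the base pair satisfies (a) or (b). Fix a curve $v(\cdot)$, and consider a time at which $v$ and $P\circ v$ are differentiable. If the chain identity fails at that time for a pair in $Z_0$, then by (8) the time is bad for some coordinate $w_i$, with $\gamma=P_i\circ v$. By Lemma 9, $Z_0$ has the chain property.

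### Step 3. Case (c)

Suppose the base pair satisfies (c). We may assume $m\ge2$. Here $w$ is $C^{1,1}$.

*The function $\psi(v,\cdot)$ is concave, after shrinking $O$.* If $M$ is affine, then $F(v,\cdot,\cdot)$ is concave and $\psi=\max_sF$, which proves this.

In the other case, put
$$x=\chi(\hat s(v,z),z),\qquad \nu=F_z(v,\hat s(v,z),z),\qquad g=X^*(v-Xx)-\nu,$$
viewing $\nu$ as a vector of $T_{x_0}M$. Then $(x,g)\in\Gamma_M$, and it is close to $(x_0,X^*(v_0-Xx_0))$. Lemma 7 gives $g\in\partial J(x)$. So $x$ maximizes $\Lambda(v,\cdot)-\langle\nu,\cdot\rangle$ globally. Thus $\psi(v,z')\le\psi(v,z)+\langle\nu,z'-z\rangle$ for all $z'$, which proves concavity.

*The bad times are null.* Fix a coordinate $i$. Apply Lemma 8 with $K=1$ to the bad times for $w_i$ whose witnesses come from $Z_0$. Take distinct $t,t'$ in one of the resulting sets $E$, with points $(v,z)$ and $(v',z')$. Put
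$$\eta=|t-t'|,\qquad \delta=|z-z'|,\qquad z_\rho=z+\rho(z'-z)\quad(0\le\rho\le1).$$
We have $\eta\le C\delta$, and we assume that $\delta$ is small.

The function $\theta(\rho)=\phi(v)-\psi(v,z_\rho)$ is convex and nonnegative, and $\theta(0)=0$. By (8), the $C^{1,1}$ function $\phi-\psi(\cdot,z')$ vanishes at $v'$ together with its gradient. So $\theta(1)\le C\eta^2$, and by convexity
$$0\le\theta(\rho)\le C\rho\eta^2 .$$

Put $f(\rho)=w_i(v,z_\rho)$ and $r=\eta/\sqrt\delta\le C\sqrt\delta$. Taylor's formula in the coordinate direction $e_i$ reads
$$\psi(v\pm re_i,z_\rho)=\phi(v)-\theta(\rho)\pm rf(\rho)+R_\pm(\rho),$$
where
$$R_\pm(\rho)=\int_0^r(r-r')\,\partial_{v_i}w_i(v\pm r'e_i,z_\rho)\,dr'.$$
The functions $R_\pm$ are $Cr^2\delta$-Lipschitz in $\rho$.

The left side is concave in $\rho$ for both signs. Taking second differences at $0,\rho/2,\rho$ therefore gives
$$|f(\rho)-2f(\rho/2)+f(0)|\le C\rho\,(\eta^2/r+r\delta)\le C\rho\,\eta\sqrt\delta .$$
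So the quotient $(f(\rho)-f(0))/\rho$ changes by at most $C\eta\sqrt\delta$ when $\rho$ is halved. It is also $O(\rho)$, because $f'(0)=0$ and $w$ is $C^{1,1}$.

Halving $k$ times and using (6), we obtain
$$\eta\le C_1k\,\eta\sqrt\delta+C_12^{-k}.$$
The choice $k=\lfloor1/(2C_1\sqrt\delta)\rfloor$ gives $\eta\le2C_12^{-k}=o(\delta^m)$. By Fact I, $E$ is null. So $Z_0$ has the chain property.

For each $m$, the pairs of corank $m$ that satisfy (a), (b) or (c) are covered by countably many of these neighbourhoods, by Lindelöf's theorem. The union of the corresponding sets $Z_0$ is the required Borel set for these three cases.

### Step 4. Case (d)

By smooth cell decomposition [20], $M$ is a finite union of $C^{p+2}$ pieces $M_j$. Every optimal pair with $x\in M_j$ satisfies (a) or (b) relative to $M_j$. So, for almost every $t$, every $j$ and every optimal pair $(v(t),x)$ with $x\in M_j$,
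$$(P\circ v)'(t)=\Delta^0_{M_j}\dot v(t).$$
Since $P$ is Lipschitz, the left side equals the directional derivative $P'(v(t);\dot v(t))$.

At a critical point, the Hessian form on a submanifold is the restriction of the Hessian form on the larger manifold. Thus (4) gives $\Delta^0_{M_j}\preceq\Delta^0_M$. By Lemma 6,
$$|(P\circ v)'-\Delta^0_M\dot v|^2\le\langle(\Delta^0_{M_j}-\Delta^0_M)\dot v,\dot v\rangle\le0 .$$
So the set of all optimal pairs with $x\in M$ has the chain property.

### Step 5. General losses

Let $Z$ be the Borel set just constructed. Put $v(y)=\hat\mu(y)+u(y)$, which is locally Lipschitz. A point $x$ minimizes $(P_y)$ exactly when $(v(y),x)$ is an optimal pair. The vector $u$, the operator $H$, the corank and admissibility are the same in the two problems.

Along an absolutely continuous curve $y(t)$, write $\mu(t)=\hat\mu(y(t))$. For almost every $t$,
$$\dot u=-W\dot\mu+B\dot y,\qquad \dot\mu=\Delta^0_M(\dot\mu+\dot u),$$
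where the second identity holds for all $x$ with $(v(y(t)),x)\in Z$.

By (2), there is $\xi\in T$ with $X\xi=\dot\mu$ and $(X_T^*X_T+H)\xi=X_T^*(\dot\mu+\dot u)$. Hence $H\xi=X_T^*\dot u$, which is the equation $A\xi=X_T^*B\dot y$. Applying (2) once more gives $\dot\mu=\Delta_M\dot y$. This proves (i).

For (ii), fix a coordinate direction $e_j$. Consider the differentiability points $y$ of $\hat\mu$ such that $D\hat\mu(y)e_j\ne\Delta_M(x,y)e_j$ for some $x$ with $(v(y),x)\in Z$. This set is the projection of a Borel set, so it is Lebesgue measurable. We have just shown that it meets every line parallel to $e_j$ in a null set. The theorems of Fubini and Rademacher now give (ii). ∎

## 6. Proofs of Corollary 3 and Proposition 5

**Corollary 3.** In case (B), the partition exists by cell decomposition [20]. Apply Theorem 1 to each piece.

In case (A), Lemma 7 and Lindelöf's theorem give countably many open sets $U_i$ and points $x_i$ such that:

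- the sets $U_i$ cover $\{(x,g):g\in\operatorname{ri}\partial J(x)\}$;
- $\operatorname{gph}\partial J=\Gamma_{M_{x_i}}$ in $U_i$.

Given $x\in\operatorname{dom}\partial J$, choose $g\in\operatorname{ri}\partial J(x)$ and an index $i$ with $(x,g)\in U_i$. By Lemma 7, $\Gamma_{M_x}=\Gamma_{M_{x_i}}$ near $(x,g)$. The projection $\Gamma_M\to M$ is open for every piece $M$, so $M_x=M_{x_i}$ near $x$. It therefore suffices to apply Theorem 1 to the countably many pieces $M_{x_i}$.

Under the further assumptions, $h\circ\hat\mu$ is Lipschitz and $\widehat{df}$ equals its divergence almost everywhere. Stein's lemma [21] gives both unbiasedness statements. ∎

**Proposition 5.** Partition the definable set
$$\{(y,x):x\in M\text{ minimizes }(P_y)\}$$
into finitely many definable $C^{p+q}$ manifolds. By Sard's theorem, the critical values of the projection $(y,x)\mapsto y$ on these manifolds form a null set. This set is definable, so its closure has dimension less than $q$.

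If $y$ lies outside that closure, the projection is a submersion at every point $(y,x)$ above $y$. It therefore has a local $C^1$ section through that point. Differentiating the first-order optimality condition on $M$ along this section gives $A\,D\hat x(y)=X_T^*B$. ∎

## 7. Proof of Theorem 2

### A Cantor set

Put $\beta=m-1+\alpha$, so that $1<\beta<m$, and put $\rho=2^{-m/\beta}<\frac12$. Fix a bijection $\nu:\{0,1\}^m\to\{0,\dots,2^m-1\}$. Let $\mathcal C\subset\mathbb R\times\mathbb R^m$ be the compact set of points
$$(\mu,z)=\Big(\sum_{j\ge1}2^{-mj}\nu(\epsilon_j),\ \sum_{j\ge1}\rho^j\epsilon_j\Big),\qquad \epsilon_j\in\{0,1\}^m .$$
Every $\mu\in[0,1]$ is the first coordinate of a point of $\mathcal C$. That point is unique for all but countably many $\mu$.

If two sequences first differ at index $j$, then
$$|z-z'|\ge\rho^j\,\frac{1-2\rho}{1-\rho},\qquad |\mu-\mu'|\le2^{-m(j-1)}=2^m\rho^{j\beta}.$$
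Hence $|\mu-\mu'|\le C|z-z'|^\beta$ on $\mathcal C$.

### A function with prescribed jets

Write $\omega=(\mu,z)$. To each $a=(\mu_a,z_a)\in\mathcal C$ attach the polynomial $\pi_a(\omega)=(\mu-\mu_a)^2$.

For $a,a'\in\mathcal C$, the difference $\pi_a-\pi_{a'}$ is affine. Its gradient is $O(|a-a'|^\beta)$. Its value at $a'$ is $O(|a-a'|^{2\beta})$, and so is $O(|a-a'|^{\beta+1})$. Therefore
$$|D^j(\pi_a-\pi_{a'})(a')|\le C|a-a'|^{m+\alpha-j}\qquad(0\le j\le m).$$

These are the hypotheses of Whitney's extension theorem [22, Ch. VI, Theorem 4]. It gives a $C^{m,\alpha}$ function $e_0$ whose Taylor polynomial of order $m$ at each $a\in\mathcal C$ is $\pi_a$. Off $\mathcal C$, the Whitney extension is a combination of the $\pi_a$ with nonnegative weights, so $e_0\ge0$.

Choose a $C^\infty$ function $e_1\ge0$ whose zero set is exactly $\mathcal C$, and set $e=e_0+e_1^2$. Then $e\ge0$, its zero set is $\mathcal C$, and
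$$\nabla^2e=\operatorname{diag}(2,0,\dots,0)\quad\text{on }\mathcal C .$$
Put $f(\omega)=\frac12\mu^2+e(\omega)$.

### The regularizer

Choose $R$ with $\mathcal C\subset\{|\omega|<R\}$. Put $\iota(\omega)=(\omega,|\omega|^2)$ and $M=\iota(\{|\omega|<R\})$. Define
$$J(x)=\min\Big\{\sum_i\lambda_if(\omega_i):\ x=\sum_i\lambda_i\,\iota(\omega_i),\ |\omega_i|\le R\Big\},$$
where the minimum runs over finite convex combinations and is $+\infty$ if there are none.

The graph of $J$ is the lower boundary of a compact convex set. So $J$ is proper, lower semicontinuous and convex, with compact domain. Strict convexity of $|\omega|^2$ gives $J(\iota(\omega))=f(\omega)$ for $|\omega|\le R$. Thus $M$ is a $C^{m,\alpha}$ piece.

### Partial smoothness

Let $|\omega|<R$. We have $(g,-s)\in\partial J(\iota(\omega))$ exactly when
$$f(\omega')\ge f(\omega)+\langle g,\omega'-\omega\rangle-s(|\omega'|^2-|\omega|^2)\quad\text{for all }|\omega'|\le R.$$
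Equivalently, $g=\nabla f(\omega)+2s\omega$ and $s\ge s_0(\omega)$, where
$$s_0(\omega)=\sup_{\omega'\ne\omega,\ |\omega'|\le R}\frac{f(\omega)+\langle\nabla f(\omega),\omega'-\omega\rangle-f(\omega')}{|\omega'-\omega|^2}.$$

Write $\omega'=\omega+r(\zeta-\omega)$ with $|\zeta|=R$ and $0<r\le1$, and put $d=(\zeta-\omega)/|\zeta-\omega|$. The quotient equals
$$-\int_0^1(1-t)\,\big\langle\nabla^2f\big(\omega+tr(\zeta-\omega)\big)d,d\big\rangle\,dt .$$
This expression is jointly continuous in $(\omega,\zeta,r)$, including at $r=0$. Since $(\zeta,r)$ then ranges over a compact set, $s_0$ is finite and continuous.

So $\partial J(\iota(\omega))$ is a half-line in the normal direction $(2\omega,-1)$, and it depends continuously on $\omega$. Hence $J$ is partly smooth at every point of $M$.

### Failure of the formula

Let $Xx=\mu$ be the first coordinate of $x$. By Jensen's inequality, $J(x)\ge\frac12\mu^2$. Equality holds exactly when $x$ is a convex combination of points $\iota(a)$ with $a\in\mathcal C$ and $\mu_a=\mu$.

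The function $\frac12(y-\mu)^2+\frac12\mu^2$ is minimized at $\mu=y/2$. For $y\in(0,2)$ this lower bound on the objective is attained, so $\hat\mu(y)=y/2$. For all but countably many such $y$, the minimizer is a single point $\iota(a)\in M$ with $a\in\mathcal C$.

In the coordinates $\omega$, the objective on $M$ is $\frac12(y-\mu)^2+f(\omega)$. Its Hessian at $a$ is $\operatorname{diag}(4,0,\dots,0)$, so the corank is $m$. By (4),
$$\Delta_M=\max_{\xi_1}\,(2\xi_1-4\xi_1^2)=\tfrac14,$$
whereas $\hat\mu'(y)=\frac12$. ∎

By Lemma 6, this error cannot be offset at other values of $y$, whichever pieces are used there. For Gaussian $Y$, the formula is therefore biased downward by at least $\frac14\Pr(0<Y<2)$.

## 8. The nuclear norm

### Proof of Corollary 4

The manifolds of fixed rank partition $\mathbb R^{p_1\times p_2}$ into semialgebraic $C^\infty$ pieces of the nuclear norm. By Corollary 3, it only remains to compute $H$. The block form of $X^*(y-Xx)$ follows from the standard description of the subdifferential of the nuclear norm.

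For small $E\in\mathbb R^{r\times r}$,
$$\|\Sigma+E\|_*=\operatorname{tr}(\Sigma+E)+\sum_{i<j}\frac{(E_{ij}-E_{ji})^2}{2(\sigma_i+\sigma_j)}+O(|E|^3).\tag{9}$$
Indeed, the left side is the maximum of $\langle Q,\Sigma+E\rangle$ over orthogonal $Q$. The maximizer is $Q=e^\Omega$ with $\Omega$ skew and $\Omega=O(|E|)$. To second order, the gain over $Q=I$ is
$$\sum_{i<j}\Big[\Omega_{ij}(E_{ij}-E_{ji})-\tfrac12\Omega_{ij}^2(\sigma_i+\sigma_j)\Big].$$
Maximizing over $\Omega$ gives (9).

Now consider the curve of rank-$r$ matrices
$$x(t)=\begin{pmatrix}I\\ tc\Sigma^{-1}\end{pmatrix}(\Sigma+ta)\begin{pmatrix}I& t\Sigma^{-1}b^\top\end{pmatrix},$$
which has velocity $\xi$ at $t=0$. Its nonzero singular values are those of
$$(I+t^2\Sigma^{-1}c^\top c\,\Sigma^{-1})^{1/2}(\Sigma+ta)(I+t^2\Sigma^{-1}b^\top b\,\Sigma^{-1})^{1/2}.$$
This matrix equals
$$\Sigma+ta+\tfrac{t^2}2\big(\Sigma^{-1}c^\top c+b^\top b\,\Sigma^{-1}\big)+O(t^3).$$
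Also,
$$\lambda^{-1}\langle X^*u,x(t)\rangle=\operatorname{tr}(\Sigma+ta)+t^2\sum_i\frac{c_i^\top Gb_i}{\sigma_i}+O(t^3).$$
By (9), the second derivative of $\lambda\|x(t)\|_*-\langle X^*u,x(t)\rangle$ at $t=0$ is (3). ∎

The same computation covers robust PCA, where $X(x_1,x_2)=x_1+x_2$ and $J=\lambda\|x_1\|_*+\lambda'\|x_2\|_1$. The pieces fix the rank of $x_1$ and the signs of $x_2$. The operator $H$ is the direct sum of (3) and zero.

### Hypothesis (H3) fails in matrix completion

Let $k\ge2$, and let $X$ observe the two diagonal $k\times k$ blocks of a $2k\times2k$ matrix. Let $\mathcal U$ be the open set of data for which all singular values of both observed blocks exceed $\lambda$. Fix $y\in\mathcal U$.

We have $\|x\|_*\ge\|x_{11}\|_*+\|x_{22}\|_*$, with equality for block diagonal $x$. So the fitted blocks are obtained by singular value thresholding. After blockwise orthogonal changes of basis, they are positive definite diagonal matrices $D_1,D_2$.

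A square matrix has nuclear norm equal to its trace exactly when it is symmetric positive semidefinite. The minimizers are therefore
$$x_C=\begin{pmatrix}D_1&D_1^{1/2}CD_2^{1/2}\\ D_2^{1/2}C^\top D_1^{1/2}&D_2\end{pmatrix},\qquad \|C\|_{\rm op}\le1,$$
and $\operatorname{rank}x_C=k+\operatorname{rank}(I-C^\top C)$.

If $C\ne0$, choose a skew matrix $\Omega$ with $\Omega C\ne0$, and move $C$ along $e^{t\Omega}C$. If $C=0$, move it along $tI$. In both cases we obtain a curve of minimizers of constant rank with nonzero velocity. The objective is constant along this curve, so the velocity lies in $\ker A$.

Thus every minimizer has positive corank throughout $\mathcal U$, and $\mathcal U\subset\mathcal G\cup\mathcal H$. Since $\mathcal H$ is null [1, Theorem 3(i)], hypothesis (H3) fails. The Gaussian probability of $\mathcal U$ tends to one as $\lambda\to0$. The divergence theorem of [1] applies at no point of $\mathcal U$, while Corollary 4 applies at almost every point.
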